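# Hilbert series of algebras with exact zero divisors: positivity and the limits of Macaulay's bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field and $P=k[x_1,\dots,x_n]$ a standard graded polynomial ring with maximal ideal $\mathfrak m$. Let $S=P/I$, where $I\subseteq\mathfrak m^2$ is homogeneous. Write $H_N(t)$ for the Hilbert series of a graded module $N$, and put
$$[D]=1+t+\dots+t^{D-1}.$$
An *O-sequence* is the Hilbert function of a standard graded algebra. By Macaulay's theorem, these are the integer sequences with $h_0=1$, $h_i\ge0$, and $h_{i+1}\le h_i^{\langle i\rangle}$ for $i\geq1$. We identify a series with its sequence of coefficients.

Non-units $\theta_1,\theta_2\in S$ form an *exact pair* if $(0:\theta_1)=(\theta_2)$ and $(0:\theta_2)=(\theta_1)$. More generally, a proper ideal $\mathfrak a$ is a *quasi-complete intersection* (q.c.i.) ideal if the Koszul homology on its minimal generators is the exterior algebra on a free $S/\mathfrak a$-module $\mathrm H_1$ [AHS]. A homogeneous exact pair of degrees $d_1,d_2$ gives the q.c.i. ideal $(\theta_1)$. Its module $\mathrm H_1$ has rank one and is generated in degree $d_1+d_2$.

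### Previous results

Kustin, Striuli and Vraciu [KStV] proved the following.

> If $S$ is Artinian and has a homogeneous exact pair of degrees $d_1,d_2$, then $[d_1+d_2]$ divides $H_S$.

To my knowledge this is still the strongest general restriction. It is the one quoted by Eddings and Vraciu [EV], who study the case where general linear forms are exact zero divisors. More is known for short rings [Y, HS].

On the structural side, lifts of $\theta_1,\theta_2$ multiply to a minimal generator of $I$ [KSeV]. Also, every q.c.i. ideal arises by base change from nested complete intersection ideals [KS].

If $d_1=1$, the quotient $H_S/[d_1+d_2]$ equals $H_{S/(\theta_1)}$. When $d_1,d_2\geq2$, the theorem of [KStV] says nothing about its coefficients, not even their signs.

### New results

**Theorem A.** Let $\mathfrak a$ be a q.c.i. ideal of $S$ with $\mathrm H_1$ of rank $c\ge1$. Assume one of the following.

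1. The ideal $\mathfrak a$ is homogeneous, and $D_1,\dots,D_c$ are the degrees of a homogeneous basis of $\mathrm H_1$. The Krull dimension of $S$ is arbitrary.
2. The ring $S$ is Artinian, $I$ is generated in one degree $D$, and $D_1=\dots=D_c=D$. The ideal $\mathfrak a$ need not be homogeneous.

Put $q=\sum q_it^i=H_S/([D_1]\cdots[D_c])$. Then there are proper homogeneous ideals $J_1,\dots,J_\rho$ in a polynomial ring $B$ in $n-c$ variables such that
$$q=\frac1\rho\sum_{l=1}^\rho H_{B/J_l}.$$
Consequently $[D_1]\cdots[D_c]$ divides the polynomial $(1-t)^{\dim S}H_S$. Moreover, the $q_i$ are nonnegative integers and
$$q_0=1,\qquad q_1=n-c,\qquad (i+1)\,q_{i+1}\le(n-c+i)\,q_i\quad(i\ge0).\tag{1}$$

Case 2 shows that if $S$ is Artinian, $I$ is generated in degree $D$, and $[D]\nmid H_S$, then $S$ has no exact zero divisors at all. For the rings of this kind in [KStV, §3], that paper excludes only homogeneous ones.

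For exact pairs we also obtain nonlinear restrictions.

**Theorem B.** Suppose $S$ has a homogeneous exact pair of degrees $d_1,d_2$. Put $D=d_1+d_2$ and $q=H_S/[D]$.

1. The sequence $(q_0,\dots,q_D,0,0,\dots)$ is an O-sequence.
2. If $i\ge1$ and $q_i>0$, then
$$\frac{q_{i+1}}{q_i}\le\max\Big\{\frac{h^{\langle i\rangle}}h:\ 1\le h\le q_i+q_{i-1}+\dots+q_{i-d_1+1}\Big\}.$$

Let $\mathcal H(d_1,d_2)$ be the set of Hilbert series of standard graded Artinian $k$-algebras with a homogeneous exact pair of degrees $d_1,d_2$. We determine all linear restrictions on this set, and in two ranges we determine the set itself.

**Corollary C.** Let $D=d_1+d_2$.

1. Fix $n\ge2$. The convex hull of the members of $\mathcal H(d_1,d_2)$ with linear coefficient $n$ consists exactly of the real polynomials $[D]q$ with $q$ satisfying (1) for $c=1$.
2. Let $H$ be a polynomial of degree less than $2D$, or with linear coefficient at most $3$. Then $H\in\mathcal H(d_1,d_2)$ if and only if $H/[D]$ is a finite O-sequence.

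For example, take
$$H=1+3t+3t^2+4t^3+3t^4+t^5+t^6=[4]\,(1+2t+t^3).$$
This passes the test of [KStV] for degrees $(2,2)$. Both $H$ and the series $[2](1+2t+t^3)$ required of $S/(\theta_1)$ are O-sequences. Nevertheless (1) excludes $H$.

The constraint in [KStV] depends only on $d_1+d_2$, as do the answers in Corollary C. One might therefore expect that $q$ is always an O-sequence, so that $\mathcal H(d_1,d_2)$ depends only on $d_1+d_2$. This is false.

**Theorem D.** For every field $k$ and every $d\ge3$, there is a standard graded Artinian $k$-algebra $S$ with a homogeneous exact pair of degrees $d,d$ such that $H_S/[2d]$ is not an O-sequence. Hence
$$\mathcal H(1,2d-1)\subsetneq\mathcal H(d,d).$$

Thus the average in Theorem A cannot be replaced by a single Hilbert series. I do not know whether $\mathcal H(2,2)=\mathcal H(1,3)$.

**Sources of the methods.** Section 2 is in the spirit of [KS]. Transferring numerical information to a polynomial ring by Ulrich modules is an idea from Boij–Söderberg theory [EE, IMW]. The cone of ordinary Hilbert functions was described by Boij and Smith [BS]. Section 5 uses Thomason's device of replacing a direct summand $X$ by $X\oplus X[1]$ [Th]; compare the construction of modules of finite projective dimension in [RS].

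## 2. An intermediate complete intersection

We use Tate's adjunction of exterior and divided power variables, written $\langle\ \rangle$. Up to isomorphism, the result depends only on the homology classes of the cycles killed; see [Av, §6].

Let $K=S\langle u_1,\dots,u_n\mid\partial u_i=x_i\rangle$ be the Koszul complex. For $f=\sum g_ix_i\in I$, put $\zeta(f)=\sum \bar g_iu_i$. This induces the standard isomorphism $I/\mathfrak mI\cong \mathrm H_1(K)$. For $\mathbf f=f_1,\dots,f_c\in I$, set
$$C(\mathbf f)=K\langle w_1,\dots,w_c\mid\partial w_j=\zeta(f_j)\rangle .$$
Its isomorphism class depends only on the $f_j$ modulo $\mathfrak mI$.

**Lemma 2.1.** Under the hypotheses of Theorem A, there are forms $f_j\in I_{D_j}$ such that the total homology of $C(\mathbf f)$ is finite dimensional over $k$. For a homogeneous exact pair one may take $f_1=\Theta_1\Theta_2$, where the $\Theta_i\in P$ are homogeneous lifts of the $\theta_i$.

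*Proof.* Let $a_1,\dots,a_g$ minimally generate $\mathfrak a$. Let $z_j=\sum_i b_{ji}v_i$ be Koszul cycles representing a basis of $\mathrm H_1$. In case 1 choose all these elements homogeneous. By minimality, all $a_i$ and $b_{ji}$ lie in $\mathfrak mS$.

By [BMR, Theorem 1], the q.c.i. property implies that the Tate complex
$$\mathcal T=S\langle v_i,w_j\mid\partial v_i=a_i,\ \partial w_j=z_j\rangle$$
resolves $S/\mathfrak a$. Hence $K\otimes_S\mathcal T\simeq K\otimes_SS/\mathfrak a$ has finite dimensional homology.

Lift $a_i,b_{ji}$ to $A_i,B_{ji}\in\mathfrak m$, homogeneously in case 1, and put $f_j=\sum_iB_{ji}A_i\in I$. Writing each $A_i$ as a combination of the variables gives $\alpha_i\in K_1$ with
$$\partial\alpha_i=a_i,\qquad \zeta(f_j)=\sum_ib_{ji}\alpha_i.$$
The elements $v_i'=v_i-\alpha_i$ are cycles, and $K\langle v\rangle=K\otimes_k\bigwedge(v')$. In this algebra
$$z_j=\zeta(f_j)+\sum_ib_{ji}v_i'.$$
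The last sum is a boundary, because each $b_{ji}$ is a boundary in $K$. Therefore
$$K\otimes_S\mathcal T\cong C(\mathbf f)\otimes_k{\textstyle\bigwedge}(v'),$$
and $C(\mathbf f)$ has finite dimensional homology.

In case 1, each $f_j$ is homogeneous of degree $D_j$. In case 2, replace $f_j$ by its component of degree $D$, which does not change it modulo $\mathfrak mI$. ∎

**Lemma 2.2.** These forms are a regular sequence in $P$, and $S$ has finite projective dimension over $Q=P/(\mathbf f)$.

*Proof.* Let $E=P\langle e_j\mid\partial e_j=f_j\rangle$. It maps to $S$ by $e_j\mapsto0$. Write $f_j=\sum_i g_{ji}x_i$ and set
$$Y=E\Big\langle u_i,w_j\ \Big|\ \partial u_i=x_i,\ \partial w_j=\sum_ig_{ji}u_i-e_j\Big\rangle.$$
Replacing the variable $e_j$ by $e_j'=\partial w_j$ identifies $Y$ with $P\langle u\rangle\otimes_kk\langle e',w\mid\partial w=e'\rangle$. So $Y$ is a semifree resolution of $k$ over $E$.

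We have $S\otimes_EY=C(\mathbf f)$, so $\operatorname{Tor}^E(S,k)$ is finite dimensional. Thus the minimal graded semifree resolution $F$ of $S$ over $E$ has a finite basis. Let $p(t)$ count this basis by internal degree, with signs given by homological degree. Then
$$H_S=p(t)\,\frac{\prod_j(1-t^{D_j})}{(1-t)^n}.$$
Hence $p$ has order $n-c-\dim S$ at $t=1$.

The complex $F\otimes_EQ$ is a finite complex of free $Q$-modules with Euler characteristic $pH_Q$. Its homology $\operatorname{Tor}^E(S,Q)$ is a finitely generated $S$-module. So $pH_Q$ has a pole of order at most $\dim S$ at $t=1$, which gives $\dim Q\le n-c$.

Therefore $\mathbf f$ is regular and $E\to Q$ is a quasi-isomorphism. It follows that $F\otimes_EQ$ is a finite free resolution of $S$ over $Q$. ∎

The conclusions of Lemma 2.2 and all Hilbert series are preserved by field extension. In the proofs of Theorems A and B we may therefore assume that $k$ is algebraically closed. The ideals $J_l$ can be replaced by monomial initial ideals, which are defined over any field.

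## 3. Proof of Theorem A

The next lemma is the known construction of Ulrich modules on hypersurfaces; see [HUB]. We include its proof.

**Lemma 3.1.** For each form $f\in P$ of degree $D\ge1$, there is a square matrix $M$ of linear forms with $M^D=f\cdot\mathrm{Id}$.

*Proof.* Let $\omega\in k$ be a root of the $D$-th cyclotomic polynomial. In every characteristic, $\omega^D=1$ and the Gaussian binomial coefficients $\binom Dj_\omega$ vanish for $0<j<D$.

Given linear forms $\ell_1,\dots,\ell_D$, define matrices on a basis indexed by $\mathbb Z/D$ by
$$Ae_i=\ell_ie_{i+1},\qquad \Gamma e_i=\omega^ie_i.$$
Then $A^D=\ell_1\cdots\ell_D$, $\Gamma^D=1$ and $\Gamma A=\omega A\Gamma$. If $M^D=g$, the $\omega$-binomial theorem gives
$$(A\otimes1+\Gamma\otimes M)^D=\ell_1\cdots\ell_D+g.$$
Now induct on the number of terms of $f$. ∎

Take $\mathbf f$ and $Q$ from Section 2. Choose linear matrices $M_j$, of size $\mu_j$, with $M_j^{D_j}=f_j$, and put $\rho=\prod\mu_j$.

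The tensor product of the complexes $M_j:P(-1)^{\mu_j}\to P^{\mu_j}$ has length $c$. Its homology is supported on $V(\mathbf f)$, which has codimension $c$. By the acyclicity lemma it resolves
$$U=\operatorname{coker}M_1\otimes_P\dots\otimes_P\operatorname{coker}M_c .$$
Thus $U$ is a maximal Cohen–Macaulay $Q$-module with $H_U=\rho/(1-t)^{n-c}$.

Let $B\subseteq Q$ be the polynomial ring on a linear system of parameters. Then $U$ is free over $B$, and its Hilbert series shows that $U\cong B^\rho$.

Since $Q$ is Gorenstein, $U$ is an arbitrarily high syzygy. Since $\operatorname{pd}_QS<\infty$, it follows that
$$\operatorname{Tor}_i^Q(S,U)=0\qquad(i>0).\tag{2}$$
So the module $N=S\otimes_QU$ has Hilbert series
$$H_N=\frac{H_SH_U}{H_Q}=\rho\,q .$$

Now $N$ is a quotient of $B^\rho$. Adding its generators one at a time gives a filtration with factors $B/J_1,\dots,B/J_\rho$. Each $J_l$ is proper because $\dim_kN_0=\rho$. This proves the formula for $q$ and the nonnegativity of the $q_i$.

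The $q_i$ are integers because each $[D_j]$ has constant term $1$. The formula shows that $(1-t)^{n}q$ is a polynomial. Since $\prod[D_j]$ is monic and coprime to $1-t$, the divisibility follows. Each $D_j\ge2$, so $q_1=n-c$.

It suffices to prove the inequality in (1) for the Hilbert function $h$ of a monomial quotient of $B=k[y_1,\dots,y_{n-c}]$. Consider the pairs $(\beta,j)$ such that $y^\beta y_j$ is a nonzero monomial of degree $i+1$, and give each the weight $\beta_j+1$. Counting by the monomial $y^\beta y_j$, the total weight is $(i+1)h_{i+1}$. Counting by $y^\beta$, it is at most $(i+n-c)h_i$. ∎

## 4. Proofs of Theorem B and Corollary C

Put $f=\Theta_1\Theta_2$ and $Q=P/(f)$.

**Proof of Theorem B(1).** We have $f\notin\mathfrak mI$. Otherwise $C(f)\cong K\langle w\mid\partial w=0\rangle$ would have infinite dimensional homology.

Choose a hyperplane $I'_D\subset I_D$ containing $P_1I_{D-1}$ but not $f$, and put $I'_j=I_j$ for $j\ne D$. Then $I'$ is an ideal. Set $S'=P/I'$. From $(1-t)H_S=(1-t^D)q$ we get
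$$\dim_kS'_j-\dim_kS'_{j-1}=q_j\qquad(j\le D).\tag{3}$$

Let $M$ be a linear $\mu\times\mu$ matrix with $M^D=f$. The resolution of $\operatorname{coker}M$ over $Q$ alternates between $M$ and $M^{D-1}$. By (2), the sequence
$$S_{j-D}^\mu\xrightarrow{M^{D-1}}S_{j-1}^\mu\xrightarrow{M}S_j^\mu$$
is exact. So $M$ is injective here for $j<D$. For $j=D$, its kernel consists of the vectors $M^{D-1}w$ with $w\in k^\mu$. In $(S'_D)^\mu$ such a vector maps to $fw$, which is nonzero if $w\neq0$. Hence
$$M:(S'_{j-1})^\mu\to(S'_j)^\mu\quad\text{is injective for all }j\le D.\tag{4}$$

We now replace the matrix by a single linear form over a division ring. Choose a field extension $F/k$ carrying a central division algebra $\mathbb D$ of degree $\mu$. For instance, take the twisted Laurent series ring $k(t_1,\dots,t_\mu)((z;\sigma))$, where $\sigma$ permutes the $t_i$ cyclically, and let $F$ be its center.

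For $\ell\in\mathbb D\otimes_kP_1$, consider the condition that left multiplication
$$\ell:\mathbb D\otimes_kS'_{j-1}\to\mathbb D\otimes_kS'_j$$
is injective for all $j\le D$. This is a Zariski open condition on the $F$-vector space $\mathbb D\otimes_kP_1$. Over $\bar F$, the algebra $\mathbb D$ becomes the algebra of $\mu\times\mu$ matrices, and $M$ satisfies the condition by (4). As $F$ is infinite, some $\ell\in\mathbb D\otimes_kP_1$ satisfies it.

The cokernel of $\ell$ on $\mathbb D\otimes_kS'$ is a quotient of $\mathbb D[x_1,\dots,x_n]$, with central variables, by a graded right ideal. By (3), it has $\mathbb D$-dimension $q_j$ in each degree $j\le D$.

Fix a monomial order. The leading monomials of this right ideal are closed under multiplication by the variables. Since leading coefficients are invertible, the remaining monomials form a $\mathbb D$-basis of the quotient. So the quotient has the Hilbert function of a monomial quotient of $P$. Truncating after degree $D$ proves the claim. ∎

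**Proof of Theorem B(2).** In Section 3 we may instead take $U=\operatorname{coker}M$, where $M^{d_1}=\Theta_1$. This is again a maximal Cohen–Macaulay $Q$-module with a square linear presentation over $P$.

Now $N$ is an $S/(\theta_1)$-module, so each $B/J_l$ is a quotient of the image of $B$ in $S/(\theta_1)$. The periodic resolution of $S/(\theta_1)$ gives
$$H_{S/(\theta_1)}=H_S\,\frac{1-t^{d_1}}{1-t^D}=[d_1]\,q.$$
Thus $\dim_k(B/J_l)_i\le q_i+\dots+q_{i-d_1+1}$. Apply Macaulay's bound to each $B/J_l$ and sum over $l$. ∎

**Proof of Corollary C.** If $A$ is standard graded and Artinian, then $A[y]/(y^D)$ has the exact pair $(y^{d_1},y^{d_2})$ and Hilbert series $[D]H_A$. Hence
$$[D]q\in\mathcal H(d_1,d_2)\quad\text{for every finite O-sequence }q.\tag{5}$$

For part 1, Theorem A gives one inclusion. Conversely, suppose a real polynomial $q$ satisfies (1) with $c=1$. Then the sequence $w_i=q_i/\binom{n-2+i}{i}$ is nonincreasing and eventually zero, and $w_0=w_1=1$. Therefore, with $B$ a polynomial ring in $n-1$ variables,
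$$q=\sum_{j\ge1}(w_j-w_{j+1})\,H_{B/B_+^{\,j+1}}.$$
This is a convex combination, and (5) applies to each term.

For part 2, sufficiency is (5). If $\deg H<2D$, then $\deg q\le D$, and necessity follows from Theorem B(1). If $n\le3$, then (1) gives $q_i\le i+1$. Together with integrality, it also gives $q_{i+1}\le q_i$ whenever $q_i\le i$. These are Macaulay's conditions in two variables. ∎

## 5. Proof of Theorem D

We construct algebras whose Hilbert functions are close to $2i^2$ over a long range. The $q_i$ are then close to $i^2/d$ on average. For $d\ge3$, this is too small for an O-sequence that grows quadratically.

Fix $d\ge3$ and put $D=2d$. Define
$$a=x^{d-1}u+y^{d-1}v,\qquad b=x^{d-1}u-y^{d-1}v,\qquad Q=k[x,y,u,v]/(ab).$$
The resolution of $Q/(a)$ alternates between $a$ and $b$. By periodicity, $(a,b)$ is an exact pair in every nonzero finite graded $Q$-algebra of finite projective dimension.

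Let $\mathfrak p=(u^2,v^2)Q$ and
$$R=Q/\mathfrak p=k[x,y,u,v]/(u^2,v^2).$$
Then $R$ is Cohen–Macaulay of dimension $2$, with $\dim_kR_i=4i$ for $i\ge1$. The ideal $\mathfrak p$ is a maximal Cohen–Macaulay $Q$-module.

### 5.1. The singularity category

Let $\mathcal D$ be the bounded derived category of finitely generated graded $Q$-modules, modulo perfect complexes. We use three standard facts about the three-dimensional hypersurface $Q$ [Bu, Ei].

* Short exact sequences give exact triangles. A module is zero in $\mathcal D$ if and only if it has finite projective dimension.
* There are isomorphisms $N(D)\cong N[2]$.
* The natural map $\operatorname{Ext}^j_Q(N,N')_0\to\operatorname{Hom}_{\mathcal D}(N,N'[j])$ is bijective for $j\ge4$.

**Lemma 5.1.** Let $W$ and $N$ be modules of finite length.

(a) Every shift $N[j]$ is isomorphic in $\mathcal D$ to a module of finite length.

(b) There is a module $\widetilde N$ of finite length, isomorphic to $N$ in $\mathcal D$, such that every morphism $W(i)\to\widetilde N$ in $\mathcal D$, for every $i\in\mathbb Z$, is induced by a module homomorphism.

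(c) The cone of any morphism $W\to N$ in $\mathcal D$ is isomorphic to a module of finite length.

*Proof.* Let $Q_l$ be the quotient of $Q$ by the $l$-th powers of a homogeneous system of parameters. It is Artinian Gorenstein and has finite projective dimension over $Q$. For large $l$, the module $N$ is both a quotient and a submodule of finite graded free $Q_l$-modules. This proves (a).

For (b), we construct finite length modules $N_j\cong N[-j]$, for $j=4,3,\dots,0$, such that
$$\operatorname{Ext}^j_Q(W(i),N_j)_0\to\operatorname{Hom}_{\mathcal D}(W(i),N_j[j])$$
is surjective for all $i$. Any $N_4$ supplied by (a) works.

Suppose $N_j$ is given, with $j\ge1$. Its graded injective hull is an increasing union of finite free $Q_l$-modules. The total module $\operatorname{Ext}^j_Q(W,N_j)$ is finite dimensional. So some member $G\supseteq N_j$ of this union makes the map
$$\operatorname{Ext}^j_Q(W,N_j)\to\operatorname{Ext}^j_Q(W,G)$$
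zero. Put $N_{j-1}=G/N_j$, which is isomorphic to $N_j[1]$ in $\mathcal D$. The connecting map $\operatorname{Ext}^{j-1}_Q(W,N_{j-1})\to\operatorname{Ext}^j_Q(W,N_j)$ is onto, so $N_{j-1}$ has the required property. Take $\widetilde N=N_0$.

For (c), represent the morphism by a homomorphism $W\to\widetilde N$. Embed $W$ in a finite free $Q_l$-module $G$. The cone is the cokernel of the injection $W\to\widetilde N\oplus G$. ∎

Write $\Delta$ for $R$ regarded as an object of $\mathcal D$, so that $\mathfrak p\cong\Delta[-1]$.

The relation $x^{2d-2}u^2=y^{2d-2}v^2$ shows that $\mathfrak p$ is locally free away from the homogeneous maximal ideal. Hence $\operatorname{Ext}^j_Q(R,R)$ has finite length for $j\ge2$. By the three facts above, we may fix a positive multiple $\delta$ of $D$ such that
$$\operatorname{Hom}_{\mathcal D}(\Delta,\Delta(i)[j])=0\qquad\text{whenever }|i|\ge\delta\text{ and }|j|\le5.\tag{6}$$

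Put
$$z_1=x^\delta,\qquad z_2=(y-v)^\delta,\qquad z_3=u^\delta,\qquad\mathfrak n=(z_1,z_2,z_3).$$
These elements are a system of parameters of $Q$, so $Q$ and $\mathfrak p$ are free over $k[z_1,z_2,z_3]$. Also $z_3\in\mathfrak p$, and $R$ is free over $k[z_1,z_2]$.

**Lemma 5.2.** Let $(N,h)$ be $(\mathfrak p,3)$ or $(R,2)$, and let $e\ge1$. Let $\beta_j$ be the Betti numbers of the ideal $(z_1,\dots,z_h)^e$ of $\Lambda=k[z_1,\dots,z_h]$. In $\mathcal D$,
$$\mathfrak n^eN\cong\bigoplus_{j=0}^{h-1}N(-\delta(e+j))[j]^{\beta_j},$$
and the inclusion $\mathfrak n^{e+1}N\to\mathfrak n^eN$ is zero.

*Proof.* The ideal has a linear resolution $G$, with $G_j=\Lambda(-\delta(e+j))^{\beta_j}$. Since $N$ is free over $\Lambda$, we have $N\otimes_\Lambda G\simeq\mathfrak n^eN$. Filter this complex by the subcomplexes $N\otimes_\Lambda G_{\le j}$. The layers have distinct twists, so (6) shows inductively that all connecting morphisms vanish. This gives the decomposition.

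The inclusion lifts to a chain map of resolutions, which respects these filtrations. Thus the $j$-th summand of $\mathfrak n^{e+1}N$ maps into the sum of the summands of $\mathfrak n^eN$ of index at most $j$. Its twist $-\delta(e+1+j)$ differs from all of theirs, so the map is zero by (6). ∎

By Lemma 5.2 and (6), the inclusion $\mathfrak nR\to R$ is also zero in $\mathcal D$. Hence $R/\mathfrak nR\cong\Delta\oplus\Delta'$ for some $\Delta'$. The endomorphism $0\oplus\mathrm{id}$ has cone $\Delta\oplus\Delta[1]$. Lemma 5.1 therefore supplies finite length modules
$$X_0\cong\Delta\oplus\Delta[1],\qquad X_1\cong\Delta[1]\oplus\Delta[2].$$
For $j=2l+\varepsilon$ with $\varepsilon\in\{0,1\}$, we have
$$\Delta[j]\oplus\Delta[j+1]\cong X_\varepsilon(lD).\tag{7}$$

Apply Lemma 5.1(b) with
$$W=\mathfrak p/\mathfrak n\mathfrak p\ \oplus\ R/\mathfrak nR\ \oplus\ X_0\oplus X_1$$
to obtain $\widetilde X_0$ and $\widetilde X_1$. Embed each $X_\varepsilon$ in a module $Y_\varepsilon$ of finite length and finite projective dimension.

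Now fix $e\ge1$ so large that:

* $\mathfrak n^e$ annihilates $\widetilde X_0,\widetilde X_1,Y_0,Y_1$;
* the twists of these four modules by $(-\delta e)$ are concentrated in degrees at least $2$.

Let $m\ge e+4$ be a large integer. All constants implicit in $O(m)$ below are independent of $m$.

### 5.2. A correction of length $O(m)$

Put $J=\mathfrak n^e\mathfrak p+\mathfrak n^m\subseteq Q$.

**Lemma 5.3.** There is a module $L$ of length $O(m)$, annihilated by $\mathfrak n^e$ and concentrated in degrees at least $2$, together with a homomorphism $\varphi:J\to L$ that is an isomorphism in $\mathcal D$.

*Proof.* **Step 1: the structure of $J$.** We have $\mathfrak n^m=(z_1,z_2)^m+z_3\mathfrak n^{m-1}$. Since $R$ is free over $k[z_1,z_2]$, we also have $(z_1,z_2)^m\cap\mathfrak p=(z_1,z_2)^m\mathfrak p$. Hence
$$\mathfrak n^m\cap\mathfrak p\subseteq\mathfrak n^{m-1}\mathfrak p\subseteq\mathfrak n^{e+1}\mathfrak p.\tag{8}$$
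This gives exact sequences
$$0\to\mathfrak n^e\mathfrak p\to J\to\mathfrak n^mR\to0,\qquad
0\to\mathfrak n^{e+1}\mathfrak p\to\mathfrak nJ\to\mathfrak n^{m+1}R\to0.\tag{9}$$

By (8), the image of $\mathfrak n^m$ in $J/\mathfrak nJ$ maps isomorphically onto $\mathfrak n^mR/\mathfrak n^{m+1}R$. So, as modules,
$$J/\mathfrak nJ\cong \mathfrak n^e\mathfrak p/\mathfrak n^{e+1}\mathfrak p\ \oplus\ \mathfrak n^mR/\mathfrak n^{m+1}R.$$
This is a direct sum of twists of $\mathfrak p/\mathfrak n\mathfrak p$ and $R/\mathfrak nR$.

Decompose the outer terms of (9) by Lemma 5.2. The twists on the left are $-\delta i$ with $e\le i\le e+3$, and those on the right have $i\ge m\ge e+4$. By (6), both sequences split in $\mathcal D$, and the inclusion $\mathfrak nJ\to J$ has no off-diagonal components. Its diagonal components vanish by Lemma 5.2.

Thus $J\to J/\mathfrak nJ$ is a split monomorphism in $\mathcal D$, so every morphism out of $J$ factors through $J/\mathfrak nJ$. By the choice of $W$, **every morphism in $\mathcal D$ from $J$ to a twist of $\widetilde X_\varepsilon$ is induced by a homomorphism.**

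**Step 2: pairing the summands.** Put $\gamma=2\delta/D$, a positive even integer. Then $\Delta(-\delta)\cong\Delta[-\gamma]$, and
$$J\cong\bigoplus_{j=0}^2\Delta[j-1-\gamma(e+j)]^{\beta_j}\ \oplus\ \Delta[-\gamma m]^{m+1}\ \oplus\ \Delta[1-\gamma(m+1)]^{m}.$$
Here the $\beta_j$ are independent of $m$, and $\beta_0-\beta_1+\beta_2=1$. Hence there are equally many even and odd shifts. All shifts lie between $-\gamma(m+1)$ and $-\gamma e$.

Pair the last $m$ summands with $m$ copies of $\Delta[-\gamma m]$. In each of these pairs the shifts differ by $\gamma-1$. Pair the remaining summands arbitrarily, even with odd. The number of these remaining pairs is independent of $m$, and in each the shifts differ by $O(m)$.

For a pair of shifts $s<s'$, consider
$$\Delta[s]\oplus\Delta[s+1]\oplus\dots\oplus\Delta[s']\qquad\text{and}\qquad\Delta[s+1]\oplus\dots\oplus\Delta[s'-1].$$
Each has an even number of consecutive terms. By (7), the first is represented by a sum of twists of the $\widetilde X_\varepsilon$, and the second by a sum of twists of the $X_\varepsilon$.

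Summing over all pairs gives modules $F^0$ and $F^1$, respectively, and an isomorphism in $\mathcal D$
$$(\varphi_0,\psi):J\oplus F^1\longrightarrow F^0.$$
Each $F^i$ has $O(m)$ summands, and all their twists $lD$ satisfy $lD\le-\delta e$.

**Step 3: the module $L$.** By Step 1 and the choice of $W$, we may take $\varphi_0$ and $\psi$ to be homomorphisms. Embed $F^1$ in the corresponding sum $G$ of twists of the $Y_\varepsilon$. Using $\psi$ and this embedding, put
$$L=\operatorname{coker}(F^1\to F^0\oplus G).$$
This module represents the cone of $\psi$. Hence the homomorphism $\varphi:J\to L$ induced by $\varphi_0$ is an isomorphism in $\mathcal D$. The module $L$ has length $O(m)$, and its other properties follow from the choice of $e$. ∎

Give $Q\oplus L$ the ring structure with $L^2=0$. Since $JL=0$, the set $\{(w,-\varphi(w)):w\in J\}$ is an ideal. Let $A$ be the quotient ring. There are exact sequences
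$$0\to J\to Q\oplus L\to A\to0,\qquad 0\to L\to A\to Q/J\to0.$$
The first shows that $\operatorname{pd}_QA<\infty$. The second shows that $A$ is Artinian. Since $J$ agrees with $\mathfrak n^e\mathfrak p$ in degrees below $\delta m$, it also gives
$$\sum_{j\le i}\dim_kA_j=\sum_{j\le i}\dim_kR_j+O(m)=2i^2+O(m)\qquad(0\le i<\delta m).\tag{10}$$

### 5.3. Making the algebra standard graded

Put $T=Q/\mathfrak n^e$. It has finite projective dimension over $Q$, and its length is independent of $m$. Let $\mathfrak k$ be the kernel of the natural surjection $A\to T$. Then $L\subseteq\mathfrak k$ and $\mathfrak kL=0$.

Choose a homogeneous $k$-basis $\lambda_1,\dots,\lambda_\nu$ of $L$, of degrees $e_j\ge2$. Thus $\nu=O(m)$. Introduce variables $r,s_1,\dots,s_\nu$ of degree one, and form the ring
$$A[r]\oplus\bigoplus_{j=1}^\nu T[r]s_j,\qquad s_is_j=0\ \text{ for all }i,j.$$
Let $\widetilde S$ be its quotient by the elements $w_j=r^{e_j-1}s_j-\lambda_j$. It is generated by $x,y,u,v,r,s_1,\dots,s_\nu$, so it is standard graded.

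We claim that $A[r]$ embeds in $\widetilde S$. Since $s_iw_j=0$, the ideal of relations is $\sum_jA[r]w_j$. Suppose $\sum\alpha_jw_j$ lies in $A[r]$. Comparing coefficients of $s_j$ gives $\alpha_j\in\mathfrak k[r]$, and then $\alpha_jw_j=0$. This proves the claim and gives an exact sequence
$$0\to A[r]\to\widetilde S\to\bigoplus_j\big(T[r]/(r^{e_j-1})\big)(-1)\to0.\tag{11}$$

Choose an integer $p\ge\max(\delta m,e_1,\dots,e_\nu)$, and put
$$\mathfrak b=r^p\,\mathfrak k[r]+r^{2p}A[r].$$
This is an ideal of $\widetilde S$. Indeed $s_j\mathfrak k=0$, and $r^{2p}s_j=r^{2p-e_j+1}\lambda_j\in r^p\mathfrak k[r]$. Define
$$S=\widetilde S/\mathfrak b.$$

As a $Q$-module, $A[r]/\mathfrak b$ is a finite direct sum of twists of $A$ and $T$. The last term of (11) is a finite direct sum of twists of $T$. So $S$ is standard graded, Artinian, and of finite projective dimension over $Q$. In particular, $(a,b)$ is an exact pair in $S$ of degrees $d,d$.

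In each degree, the last term of (11) has dimension at most $\nu\dim_kT=O(m)$. The ideal $\mathfrak b$ vanishes in degrees below $\delta m$. So (10) gives
$$\dim_kS_i=2i^2+O(m)\qquad(0\le i<\delta m).\tag{12}$$

### 5.4. Failure of Macaulay's bound

Suppose $q=H_S/[D]$ is an O-sequence. We have $\dim_kS_m=q_m+\dots+q_{m-D+1}$. By (12), some $i$ with $m-D<i\le m$ satisfies
$$q_i\le m^2/d+O(m)\le m^2/3+O(m).$$

Let $h$ be the Hilbert function of $k[t_1,t_2,t_3]/(t_1^{\lfloor m/2\rfloor})$. For $m/2\le j\le dm$,
$$h_j=\frac{mj}2-\frac{m^2}8+O(m).$$
In particular $h_i=3m^2/8+O(m)$, so $q_i\le h_i$ for large $m$.

The ideal defining $h$ is a lexicographic ideal generated in degree $\lfloor m/2\rfloor$. Hence $h_{j+1}=h_j^{\langle j\rangle}$ for $j\ge i$. Macaulay's bound now gives $q_j\le h_j$ for all $j\ge i$. Therefore
$$\dim_kS_{dm}\le D\,h_{dm}\le d^2m^2+O(m).$$
But $dm<\delta m$, so (12) gives $\dim_kS_{dm}=2d^2m^2+O(m)$. For large $m$ this is a contradiction.

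Finally, by (5) and the formula $H_{S/(\theta_1)}=[d_1]q$, the set $\mathcal H(1,D-1)$ consists exactly of the products of $[D]$ with finite O-sequences. It is contained in $\mathcal H(d,d)$ by (5), and our example shows that the inclusion is strict. ∎
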